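# Incompressible strips and the accuracy of the local density approximation in the fractional quantum Hall effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider electrons in the lowest Landau level with Coulomb and short-range interactions in a periodic background. We prove that the error of the local density approximation for the ground state energy is at most of the order of the square root of the background gradient, and that this order is optimal. When the Coulomb coupling is weak, a cusp in the energy of the uniform liquid forces the exact many-body ground state to form incompressible strips of the width predicted by electrostatics. The relative error stays small as the gradient tends to zero at fixed coupling. For Haldane's pseudopotential at filling 1/3, in a joint limit of weak coupling and small gradient, no cusp has to be assumed.

---

In a strong magnetic field the energy of a uniform two-dimensional electron gas has cusps at certain rational filling factors $\nu=2\pi\ell_B^2n$. The chemical potential jumps at these fillings, which is the thermodynamic signature of the fractional quantum Hall effect. Real samples are not uniform. Electrostatic theories [1–3] predict that a smooth density profile breaks up into compressible regions, separated by strips in which the filling is pinned at a fraction. Heinonen, Lubin and Johnson [4] obtained such strips from an ensemble density functional theory in which the cusps enter through the local density approximation (LDA). There are also Thomas-Fermi [5,6] and composite fermion [7] treatments. All of them assume that the energy of the uniform liquid may be used locally. One would like to know, from the Hamiltonian, whether the resulting error is smaller than the effect being computed.

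We answer this question here. Earlier rigorous work gives the leading energy of large quantum dots, without correlations [8], the LDA for the three-dimensional gas without a field [9], and density bounds for Laughlin-type wavefunctions [10]. Recently a linear energy cost for compressing the Laughlin state was proved for a short-range interaction on the sphere [11]; see also [12]. To our knowledge, fractional strips have not previously been derived from a many-body Coulomb Hamiltonian. The difficulty is one of precision. At a filling gradient $g$, the energy at stake in a strip is of order $\sqrt g$ per flux quantum. An LDA that is merely asymptotically exact cannot see it, and even a logarithmic loss would hide it as $g\to0$. Theorem 1 reaches this precision, Theorem 2 derives the strips, and Theorem 3 treats $\nu=1/3$. Cutting a Coulomb system at random goes back to [13] and was applied to the LDA in [9]. We add a cut by Poisson lines that loses no logarithm in a Landau level, and an ensemble that reassembles the pieces with an exactly prescribed density matrix.

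We set $\ell_B=1$ and keep spin-polarized electrons in the lowest Landau level, with projector $P$. Let $T_x$ be the magnetic translations, $\phi_{x,j}=T_x\phi_{0,j}$ the orbital of angular momentum $j$ about $x$, and $\phi_x=\phi_{x,0}$. Put
$$\mathrm{Op}(f)=PfP=\int f(x)|\phi_x\rangle\langle\phi_x|\,\frac{dx}{2\pi},$$
and let $G_b$ be the normalized Gaussian of variance $b^2$ in each coordinate. Then $\mathrm{Op}(e^{iq\cdot x})=e^{-q^2/4}W_q$, with $W_q$ a magnetic translation, and
$$|\langle\phi_x|\mathrm{Op}(f)|\phi_y\rangle|\le e^{-|x-y|^2/8}\,(G_1*|f|)\big(\tfrac{x+y}2\big).\tag{1}$$
With $N_x=c^\dagger(\phi_x)c(\phi_x)$ and a periodic background filling $0\le\nu_+\le1$, the Hamiltonian is
$$H=\int u_x\frac{dx}{2\pi}+\frac\lambda2\iint\frac{(N_x-\nu_+(x))(N_y-\nu_+(y))}{|x-y|}\,\frac{dx\,dy}{(2\pi)^2},\qquad 0\le\lambda\le1 .$$
Here $u_x$ is the translate of a self-adjoint, normal-ordered two-body operator on finitely many orbitals $\phi_{0,j}$. This covers any finite set of Haldane pseudopotentials, and also $u=0$. The Coulomb term includes a self-energy, which only shifts the chemical potential.

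We work in the thermodynamic limit. A state $\omega$ is a gauge-invariant state of the fermion algebra, periodic under some lattice. It has a density matrix $\gamma$ and a filling $\nu_\omega(x)=\omega(N_x)$. We write $\langle f\rangle$ for a spatial mean, $f_q$ for Fourier coefficients, and $\|f\|^2=\langle|f|^2\rangle$. The structure factor is the positive measure $S$, of mass at most $1/4$, defined by
$$\big\langle\mathrm{Cov}_\omega(N_x,N_{x+r})\big\rangle=\int e^{iq\cdot r}S(dq).$$
The energy per flux quantum is
$$E=E_{\rm xc}+\frac\lambda2D(\nu_\omega-\nu_+),\qquad E_{\rm xc}=\langle\omega(u_x)\rangle+\frac\lambda2\int\frac{S(dq)}{|q|},\qquad D(f)=\sum_q\frac{|f_q|^2}{|q|},$$
where $D(f)=\infty$ unless $\langle f\rangle=0$. The ground state energy $E_0$ is the infimum of $E$ over states whose period is any superlattice of that of the background.

The input of the LDA is the exact energy of the uniform liquid,
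$$e(s)=\inf\{E_{\rm xc}(\omega):\ \omega\text{ translation invariant},\ \nu_\omega=s\}.$$
Such states have $\gamma=s$, because the $T_x$ act irreducibly. Positivity of $S$ and a quasi-free trial state give $|e|\le C$. Constants $C$ depend only on $u$ unless stated otherwise. They never depend on $\lambda$ or on the period.

**Theorem 1.** *The function $e$ is Lipschitz, with constant $C$. Let $1\le\ell\le b$.*

*(a) For every periodic Lipschitz $\nu$ with values in $[0,1]$ there is a state with $\gamma=\mathrm{Op}(\nu)$ and*
$$E_{\rm xc}\le\langle e(\nu)\rangle+C\big(\ell^{-1}+\ell\|\nabla\nu\|_\infty\big).$$

*(b) Every state satisfies*
$$E_{\rm xc}\ge\langle e(\nu_\omega*G_b)\rangle-\frac\lambda2\sum_qZ(q)|\nu_{\omega,q}|^2-C\big(\ell^{-1}+\ell\,\Gamma\big),$$
*where $Z(q)=(1-e^{-(b^2+1)q^2})/\sqrt{q^2+\ell^{-2}}$ and $\Gamma=\langle|\nabla\nu_\omega*G_{b/\sqrt2}|\rangle$.*

*(c) If $g=\|\nabla\nu_+\|_\infty$ satisfies $0<g\le\lambda$, then*
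$$|E_0-\langle e(\nu_+)\rangle|\le C\sqrt{g/\lambda}.$$

The term containing $Z$ removes the short-wavelength Hartree energy, which is already counted in $e$.

To prove the theorem we first separate the correlations from the density matrix. The two-body cumulant $\kappa$ of a state is defined by
$$\mathrm{Cov}\big(c^\dagger(f_1)c(f_3),\,c^\dagger(f_2)c(f_4)\big)=\kappa(f_1,f_2;f_3,f_4)+\langle f_3|1-\gamma|f_2\rangle\langle f_4|\gamma|f_1\rangle.\tag{2}$$
For unit vectors $|\kappa|\le3$. Write $\kappa(x,y)=\kappa(\phi_x,\phi_y;\phi_x,\phi_y)$, and let $\kappa(u_x)$ be the cumulant part of $\omega(u_x)$. Put $m=1/\ell$ and
$$w(r)=\frac1{2\pi|r|},\qquad Y(r)=e^{-m|r|}w(r),\qquad\hat w=\frac1{|q|},\qquad\hat Y=\frac1{\sqrt{q^2+m^2}} .$$
Let $E^Y_{\rm xc}\le E_{\rm xc}$ be the energy with $\hat Y$ in place of $\hat w$. For $v=w$ or $Y$, set
$$\mathcal C_v(\kappa)=\Big\langle\kappa(u_x)+\frac\lambda2\int v(x-y)\kappa(x,y)\,dy\Big\rangle .$$
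If $\gamma=\mathrm{Op}(\nu)$, the remaining Wick terms are short ranged by (1). Therefore
$$E^Y_{\rm xc}=\langle e_{\rm W}(\nu)\rangle+\mathcal C_Y(\kappa)+O\big(m+\langle|\nabla\nu|\rangle\big),\tag{3}$$
where the quadratic polynomial $e_{\rm W}(s)$ is $E_{\rm xc}$ of the quasi-free state with $\gamma=s$. The same formula holds for $E_{\rm xc}$, with $\mathcal C_w$, when $\kappa(x,y)$ decays exponentially.

Now cut the plane into convex cells $K$ by an isotropic Poisson line process [14]. Choose its intensity so that a finite set of points lies in one cell with probability $e^{-mp}$, where $p$ is half the perimeter of its convex hull. Let $X_K$ be the centroid of $K$. Campbell's formula reads
$$\mathbb E\sum_K\Phi(X_K,K-X_K)=\int\bar{\mathbb E}\,\Phi(x,K)\,dx ,$$
where $\bar{\mathbb E}$ is a measure on centered shapes. It satisfies $\bar{\mathbb E}|K|=1$ and $\bar{\mathbb E}[|K|(\mathrm{diam}\,K)^k]=C_k\ell^k$. Put $A_K=\mathrm{Op}(1_K)$, and let $\kappa_K$ be $\kappa$ with $A_K$ applied to all four arguments.

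**Lemma 1.** *Let $\omega$ have $\gamma=\mathrm{Op}(\nu)$, and put $\tilde\kappa=\mathbb E\sum_K\kappa_K$. Then*
$$\langle e_{\rm W}(\nu)\rangle+\mathcal C_w(\tilde\kappa)\le E^Y_{\rm xc}(\omega)+Cm\big(1+|E^Y_{\rm xc}(\omega)|\big)+C\langle|\nabla\nu|\rangle .$$

*Proof.* In each of the four arguments insert
$$A_K\phi_{x,j}=\int1_K(x+a)\,\langle\phi_a|\phi_{0,j}\rangle\,T_x\phi_a\,\frac{da}{2\pi}.$$
This gives an integral over $a_1,\dots,a_4$ with Gaussian decay in $|a|=\max|a_i|$. Averaging over the lines multiplies the integrand by $e^{-mp}$. In the term $u_x$ we have $p\le C|a|$, so that term changes by $O(m)$.

In the Coulomb term the four points are $x+a_1$, $x+a_3$, $y+a_2$, $y+a_4$. Put $r=x-y$ and $d(r)=p-|r|$. For fixed $a$, the difference $\mathcal C_w(\tilde\kappa)-\mathcal C_Y(\kappa)$ has the kernel $k=Y(e^{-md}-1)$. We claim that
$$|k|\le Cme^{4|a|}Y,\qquad|\hat k(q)|\le Cme^{4|a|}\big(1+\hat Y(q)\big).\tag{4}$$
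Cauchy's perimeter formula gives $d(r)=\frac12\int_0^\pi\chi_\vartheta(n_\vartheta\cdot r)\,d\vartheta$. Here $n_\vartheta$ is the unit vector at angle $\vartheta$ and, with $\alpha_i=n_\vartheta\cdot a_i$,
$$\chi_\vartheta(t)=\mathrm{diam}\{t+\alpha_1,\,t+\alpha_3,\,\alpha_2,\,\alpha_4\}-|t| .$$
This function is bounded by $2|a|$, is 2-Lipschitz, and is constant on each side of $[-2|a|,2|a|]$. Thus $|d|\le\pi|a|$, which gives the first bound. Since $\int Y=1/m$, the $L^1$ norm of $k+mYd$ is at most $Cme^{4|a|}$.

It remains to treat $mYd$. Let $q_\parallel,q_\perp$ be the components of $q$ along and across $n_\vartheta$, and let $\xi=(q_\perp^2+m^2)^{1/2}$. The Fourier transform of $Y\chi_\vartheta$ is
$$\frac1\pi\int\chi_\vartheta(t)K_0(\xi|t|)e^{-iq_\parallel t}\,dt .$$
The Bessel function $K_0(z)$ is positive, decreasing, integrable, and at most $Cz^{-1/2}$. Splitting at $|t|=1/|q_\parallel|$ shows that the integral of $K_0(\xi|t|)e^{-iq_\parallel t}$ over any interval is at most $C\min\{\xi^{-1},(\xi|q_\parallel|)^{-1/2}\}$ in modulus. As $\chi_\vartheta$ has total variation at most $8|a|$, integration by parts gives the same bound for the transform, times $C|a|$. Its integral over $\vartheta$ is at most $C|a|\hat Y(q)$. This proves (4).

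The kernel $k$ multiplies the cumulant of the fields
$$O_x=c^\dagger(T_x\phi_{a_1})c(T_x\phi_{a_3}),\qquad O'_y=c^\dagger(T_y\phi_{a_2})c(T_y\phi_{a_4}).$$
We may replace this cumulant by the covariance, at a cost $Cme^{4|a|}$, by (1), (2) and the first bound in (4). By Bochner's theorem and the Schwarz inequality, the covariance term is bounded by integrals of $|\hat k(\pm q)|$ against the spectral measures of $O^\dagger$ and $O'$. Each of these has mass at most 1.

Each is also at most $e^{q^2/2}S$. Indeed, the Fourier component of $T_x|\phi_a\rangle\langle\phi_{a'}|T_x^\dagger$ is $2\pi\langle\phi_{a'}|W_q^\dagger|\phi_a\rangle W_q$. The scalar product has modulus at most 1 in general, and equals $e^{-q^2/4}$ for the field $N_x$. Use this comparison for $|q|\le1$, and use $\hat Y\le1$ elsewhere. Integration over $a$ then gives
$$\mathcal C_w(\tilde\kappa)\le\mathcal C_Y(\kappa)+Cm\Big(1+\lambda\int\hat Y\,dS\Big).$$
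Finally $\lambda\int\hat Y\,dS\le2E^Y_{\rm xc}+C$, and (3) completes the proof. ∎

The cut pieces must be put back together. A plain product of them would have a faulty density along the cuts, and the Hartree energy of this fault would be too large. We therefore mix in a quasi-free reservoir, which repairs the density matrix exactly and has no cumulant. The correlation energy of a piece is
$$F(\kappa_K)=\int\kappa_K(u_x)\,dx+\frac\lambda2\iint w(x-y)\kappa_K(x,y)\,dx\,dy .$$

**Lemma 2.** *Fix the cells and a function $0\le\nu\le1$. Assign to each cell a state $\omega_K$, with density matrix $\gamma_K$ and cut cumulant $\kappa_K$, and numbers $s_K\in[0,1]$, $\delta_K\ge0$ such that*
$$|\nu-s_K|\le\delta_K\ \text{ on }K,\qquad\pm A_K(\gamma_K-s_K)A_K\le\delta_KA_K .$$
*Then there is a state, not necessarily periodic, with $\gamma=\mathrm{Op}(\nu)$ and cumulant $\sum_K(1-t_K)^2\kappa_K$. Here $0\le t_K\le1$ and*
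$$(1-t_K)^2F(\kappa_K)\le F(\kappa_K)+C\delta_K|K| .$$

*Proof.* Let $\bar s_K=\min(s_K,1-s_K)$ and $t_K=\min\{1,2\delta_K/(\bar s_K+\delta_K)\}$, with $t_K=0$ if $\delta_K=0$. Since $A_K^2\le A_K$,
$$\rho_K:=A_K\gamma_KA_K\le(s_K+\delta_K)A_K,\qquad\rho'_K:=A_K(1-\gamma_K)A_K\le(1-s_K+\delta_K)A_K .$$
The choice of $t_K$ then gives
$$(1-t_K)\rho_K\le\mathrm{Op}(\nu1_K),\qquad(1-t_K)\rho'_K\le\mathrm{Op}((1-\nu)1_K).$$
Put $B_K=\sqrt{1-t_K}\,A_K$ and $B_0^2=1-\sum_KB_K^2$. Summing over cells,
$$0\le\mathrm{Op}(\nu)-\sum_KB_K\gamma_KB_K\le B_0^2 .$$
The middle operator is therefore $B_0\gamma_0B_0$ for some $0\le\gamma_0\le1$.

Take the graded product of all the $\omega_K$ and the quasi-free state of $\gamma_0$, on separate copies of the Landau level. Pull it back by the isometry $f\mapsto(B_0f,(B_Kf)_K)$, as in Fock space localization [15]. Density matrices and cumulants of independent factors add, so this is the required state.

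For the energy it suffices to show that
$$F(\kappa_K)\ge-C\min(\mathrm{Tr}\rho_K,\mathrm{Tr}\rho'_K),$$
since this minimum is at most $(\bar s_K+\delta_K)|K|/2\pi$. For unit vectors, the Schwarz inequality gives
$$|\kappa_K(f_1,f_2;f_3,f_4)|\le3\langle f_1|\rho_K|f_1\rangle^{1/2}\langle f_3|\rho_K|f_3\rangle^{1/2}.$$
The same holds with $\rho'_K$, because the cumulant is unchanged by anti-normal ordering. Integration over $x$ bounds the term $u_x$.

In the Coulomb term use (2) with the vectors $A_K\phi_x$ and $A_K\phi_y$. The covariance contributes a nonnegative amount, since $\hat w>0$. The subtracted term is
$$\int\hat w(q)e^{-q^2/2}\,\mathrm{Tr}(\rho_KW_q\rho'_KW_q^\dagger)\,dq\le C\min(\mathrm{Tr}\rho_K,\mathrm{Tr}\rho'_K).\qquad∎$$

Our ensemble is the average of these states over the lines. Suppose that $\nu$ is periodic, and that the data in the cell $x+K$ depend periodically on its centroid $x$. Then the average is a periodic state. All its members have the same density matrix, so their cumulants average linearly, and the result decays like $e^{-m|x-y|}$. By (3) and Campbell's formula,
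$$E_{\rm xc}\le\langle e_{\rm W}(\nu)\rangle+\Big\langle\bar{\mathbb E}\big[F(\kappa_{x+K})+C\delta_{x+K}|K|\big]\Big\rangle+C\big(m+\langle|\nabla\nu|\rangle\big).\tag{5}$$
Campbell's formula also gives $\langle\bar{\mathbb E}F(\kappa_{x+K})\rangle=\mathcal C_w(\tilde\kappa)$ when all pieces are cut from one periodic state. For a translation-invariant state, no mean over $x$ is needed.

*Proof of Theorem 1.* First put a translation-invariant state $\omega$ of filling $s$ in every cell, with constant target $s'$. By (5) and Lemma 1,
$$e(s')\le E^Y_{\rm xc}(\omega)+C|s-s'|+Cm\big(1+|E^Y_{\rm xc}(\omega)|\big).\tag{6}$$
Taking a near-minimizer and letting $m\to0$ shows that $e$ is Lipschitz.

For (a), let $s_K$ be the point nearest to $\nu(X_K)$ in a finite grid of mesh $m$. Let $\omega_K$ be a fixed translation-invariant state of filling $s_K$ and energy at most $e(s_K)+m$. Then $\delta_K=m+\|\nabla\nu\|_\infty\,\mathrm{diam}\,K$ is admissible. Equation (5), Lemma 1 and the Lipschitz bound give (a).

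For (b), let $\omega^b$ be the average of the translates of $\omega$ with weight $G_b*G_1$. Its density matrix is $\mathrm{Op}(\bar\nu)$, where $\bar\nu=\nu_\omega*G_b$. This is because both $\gamma\mapsto\mathrm{Op}(\langle\phi_x|\gamma|\phi_x\rangle)$ and translation averaging with $G_1$ multiply $W_q$ by $e^{-q^2/2}$. The averaging leaves $\langle\omega(u_x)\rangle$ and $\langle\omega(N_xN_{x+r})\rangle$ unchanged, so
$$E^Y_{\rm xc}(\omega^b)=E^Y_{\rm xc}(\omega)+\frac\lambda2\sum_qZ(q)|\nu_{\omega,q}|^2.\tag{7}$$

Fix a point $z$. In every cell put the translate of $\omega^b$ that carries $z$ to $X_K$, and take the constant target $\nu=s_K=\bar\nu(z)$. The resulting ensemble is translation invariant, so its energy is at least $e(\bar\nu(z))$. Let $f_z=\bar\nu(z+\cdot)-\bar\nu(z)$. For a centered cell $K$, the Schur test and (1) give
$$\|1_KPf_zP1_K\|_{\rm op}\le4\sup_K\,G_1*|f_z| ,$$
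so the right side is an admissible $\delta_K$. Since $\bar\nu=(\nu_\omega*G_{b/\sqrt2})*G_{b/\sqrt2}$, the mean over $z$ of $\sup_{|y|\le R}|f_z(y)|$ is at most $CR(1+R/b)^2\Gamma$. The mean of $\bar{\mathbb E}[\delta_K|K|]$ is thus at most $C\ell\Gamma$. Averaging (5) over $z$ and applying Lemma 1 to $\omega^b$ gives
$$\langle e(\bar\nu)\rangle\le E^Y_{\rm xc}(\omega^b)+C(m+\ell\Gamma).$$
We have dropped the factor $|E^Y_{\rm xc}(\omega^b)|$, because it is either bounded or so large that the inequality is trivial. With (7) this proves (b).

For (c) we add the Hartree energy. Define
$$\Lambda(q)=\hat w-\hat Y\ge\frac1{2|q|(1+\ell^2q^2)},\qquad D_\ell(f)=\sum_{q\ne0}\Lambda(q)|f_q|^2 .$$
For $\langle f\rangle=0$ and $b'\ge\ell$, comparison of multipliers gives
$$\|f*G_{b'}\|^2\le CD_\ell(f)/b',\qquad\|\nabla f*G_{b/\sqrt2}\|^2\le CD_\ell(f)/b^3.\tag{8}$$
We also have $\hat w-Z\ge\Lambda$, $Z\le2\ell b^2q^2$ and $Z^2/\Lambda\le3\ell^2bq^2$. Expand $\nu_\omega=(\nu_\omega-\nu_+)+\nu_+$ in the $Z$ term of (b), and apply the Schwarz inequality to the cross term. For $0<\zeta<1$ and any state of finite energy,
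$$E\ge\langle e(\bar\nu)\rangle+\frac\lambda2(1-\zeta)D_\ell(\nu_\omega-\nu_+)-C\Big(\frac1\ell+\ell\Gamma+\frac{\lambda\ell b^2g^2}\zeta\Big).\tag{9}$$

Take $\zeta=1/2$ and $\ell=b=(\lambda g)^{-1/2}$. By (8), both $\ell\Gamma$ and $\langle|\bar\nu-\nu_+|\rangle$ are at most $Cbg+C(D_\ell/b)^{1/2}$. The square root is absorbed by $\lambda D_\ell/4$ at a cost $C/(\lambda b)$. Every error is then $O(\sqrt{g/\lambda})$. For the upper bound use (a) with $\nu=\nu_+$. That state has filling $\nu_+*G_1$, so its Hartree energy is at most $C\lambda g^2$. ∎

We now turn to the strips. Fix a filling $0<\nu_0<1$ and slopes $\mu_-<\mu_+$. Put $f(s)=\max(\mu_-s,\mu_+s)$ and $\Delta=\mu_+-\mu_-$. For a periodic Lipschitz function $\beta$, take the background
$$\nu_+(x)=\nu_0+\eta\,\beta(x/L),\qquad L=\frac1{\lambda\eta}.$$
On the length $L$, a change of filling of order $\eta$ produces a Hartree potential comparable to $\Delta$.

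The LDA predicts the filling $\nu_*=\nu_0+\eta\,\sigma(x/L)$ and the exchange-correlation potential $\mu(x/L)$, where
$$(-\nabla^2)^{1/2}\mu=\beta-\sigma,\qquad\mu_-\le\mu\le\mu_+,\qquad f(\sigma)=\mu\sigma.\tag{10}$$
The first equation says that the Kohn-Sham potential is flat, which is the Fermi level degeneracy of [4]. The last says that $\sigma=0$ wherever $\mu$ lies inside the gap. These are also the electrostatic equations of [2,3].

A solution with $|\sigma|\le\|\beta\|_\infty$ always exists, by the standard penalty argument. For $n>0$, convex minimization solves the first equation with $\sigma=n(\mu-\mu_+)_+-n(\mu_--\mu)_+$. The functions $(\sigma-\|\beta\|_\infty)_+$ and $-(-\sigma-\|\beta\|_\infty)_+$ are nondecreasing in $\mu$, and testing with them gives the bound. Hence $\mu$ is bounded in $H^1$, and a subsequence converges to a solution as $n\to\infty$.

We measure how well $f$ describes the cusp by a number $\theta\ge0$ such that, for some $e_*$ and all admissible $s$,
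$$|e(\nu_0+s)-e_*-f(s)|\le\theta\,(\eta+s^2/\eta).\tag{11}$$
Suppose that $e$ has one-sided derivatives $\mu_\pm$ at $\nu_0$, as is assumed in [4]. Then one can take $\theta\to0$ as $\eta\to0$. To see this, use the derivatives for $|s|\le\sqrt\eta$ and the Lipschitz bound elsewhere.

**Theorem 2.** *Let $\|\beta\|_\infty,\|\nabla\beta\|_\infty,|\mu_\pm|\le M$, where $M\ge1$, and let $\eta M\le\min(\nu_0,1-\nu_0)$. Assume (11) and $\lambda>0$, and put $\varepsilon=\lambda^{1/3}+\theta^{1/2}$. There are constants $\varepsilon_0,C>0$, depending only on $u$ and $M$, such that for $\varepsilon\le\varepsilon_0$*
$$|E_0-e_*-\eta J|\le C\varepsilon\eta,\qquad J=\langle f(\sigma)\rangle+\tfrac12D(\sigma-\beta).$$
*Every state with $E\le E_0+\varepsilon\eta$ satisfies*
$$\|(\nu_\omega-\nu_*)*G_{\rho L}\|\le C\eta\sqrt{\varepsilon/\rho}\qquad\text{for all }\rho\ge\varepsilon^2.\tag{12}$$

*Proof.* Take $\ell=\varepsilon^2L$, $b=\varepsilon L$ and $\zeta=\varepsilon$. Then $1\le\ell\le b$, $1/\ell\le\varepsilon\eta$ and $\lambda b=\varepsilon/\eta$. Put $\tau=\nu_*-\nu_+$, so that $\|\tau\|\le C\eta$ and
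$$\lambda D(\tau)=\eta D(\sigma-\beta)=\eta\langle\mu(\beta-\sigma)\rangle\le C\eta .$$

For the upper bound apply Theorem 1(a) to $\nu=\nu_**G_b$. Its gradient is at most $C\eta/b$, so the error is $C\varepsilon\eta$. By (11) and Jensen's inequality,
$$\langle e(\nu)\rangle\le e_*+\eta\langle f(\sigma)\rangle+C\theta\eta .$$
With $G=G_b*G_1$, the net charge of this state is $\tau*G+(\nu_+*G-\nu_+)$. The first part has $D$ at most $D(\tau)$. The second has $\lambda D\le C\lambda b^3g^2\le C\varepsilon^3\eta$. Therefore $E_0\le e_*+\eta(J+C\varepsilon)$.

For the lower bound take a state of finite energy. Let $h=\nu_\omega-\nu_*$, which has mean zero, and define $X$ by $\lambda D_\ell(h)=\eta X^2$. By (8),
$$\ell\Gamma\le C\eta(\varepsilon+\varepsilon^{1/2}X),\qquad\|\bar\nu-\nu_0\|^2\le C\eta^2(1+X^2/\varepsilon).$$
The last error in (9) is at most $C\varepsilon^3\eta$. Write $\mu_L=\mu(\cdot/L)$. Since $f(s)\ge\mu_Ls$ at every point, (11) gives
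$$\langle e(\bar\nu)\rangle\ge e_*+\big\langle(\mu_L*G_b)(\nu_*-\nu_0+h)\big\rangle-C\varepsilon\eta(1+X^2).$$
Now $\|\mu_L*G_b-\mu_L\|\le\varepsilon\|\nabla\mu\|=\varepsilon\|\beta-\sigma-\langle\beta-\sigma\rangle\|\le C\varepsilon$. The term containing $\nu_*-\nu_0$ is thus $\eta\langle f(\sigma)\rangle+O(\varepsilon\eta)$.

In (9) expand $D_\ell(\tau+h)$. Because $\hat Y\le\ell$, we have $\lambda D_\ell(\tau)\ge\eta D(\sigma-\beta)-C\varepsilon^2\eta$. By (10), $\mu_{L,q}=-\lambda\tau_q/|q|$ for $q\neq0$. The terms linear in $h$ therefore combine to
$$\lambda\,\mathrm{Re}\sum_{q\ne0}(\Theta-\varepsilon\Lambda)\,\bar\tau_qh_q,\qquad\Theta(q)=\Lambda(q)-\frac{e^{-b^2q^2/2}}{|q|}.$$
We have $\Theta^2/\Lambda\le Cb$. For $|q|\le1/b$ this follows from $|\Theta|\le2b$ and $1/\Lambda\le4/b$. For $|q|\ge1/b$ it follows from $\Lambda\le b$ and the Gaussian decay. By the Schwarz inequality, the linear terms are at most $C\varepsilon^{1/2}\eta X$ in modulus. Altogether,
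$$\frac{E-e_*}\eta\ge J-C\varepsilon-C\varepsilon^{1/2}X+\Big(\frac12-C\varepsilon\Big)X^2\ge J-C\varepsilon+\frac{X^2}4 .$$
This proves the energy estimate. For the states in question it also gives $X^2\le C\varepsilon$, and (12) follows from (8). ∎

For a given cusp and a fixed small $\lambda$, the relative error in (12) tends to at most $C\lambda^{1/6}\rho^{-1/2}$ as the gradient goes to zero. The theorem also shows that Theorem 1(c) is sharp when a cusp is present. Indeed $\langle f(\beta)\rangle\ge\langle\mu\beta\rangle=J+\frac12D(\sigma-\beta)$, so
$$\langle e(\nu_+)\rangle-E_0\ge\eta\big[\tfrac12D(\sigma-\beta)-C\varepsilon\big],$$
while $\sqrt{g/\lambda}=\eta\|\nabla\beta\|_\infty^{1/2}$.

The strips are explicit for $\beta=\beta_0\sin x_1$ with $\beta_0>\Delta/2$. The solution is a periodic version of that in [3]. Define $\alpha\in(0,\pi/2)$ by
$$\beta_0\int_{-\alpha}^\alpha\sqrt{\sin^2\alpha-\sin^2t}\;dt=\Delta,\tag{13}$$
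and put
$$\sigma=\beta_0\,\mathrm{sgn}(\sin x_1)\sqrt{(\sin^2x_1-\sin^2\alpha)_+},\qquad\mu'=\beta_0\,\mathrm{sgn}(\cos x_1)\sqrt{(\sin^2\alpha-\sin^2x_1)_+},$$
with $\mu(-\alpha)=\mu_-$. By (13), $\mu=\mu_+$ where $\sigma>0$ and $\mu=\mu_-$ where $\sigma<0$.

To check the first equation of (10), consider $i\beta_0(\sin z-\sqrt{\sin^2z-\sin^2\alpha})$, with the root asymptotic to $\sin z$. This function is periodic, analytic in the upper half plane, and vanishes as $\mathrm{Im}\,z\to\infty$. Its boundary value is $\mu'+i(\beta-\sigma)$. Hence $\beta-\sigma$ is the Hilbert transform of $\mu'$, as required.

Here $\sigma$ is Hölder continuous with exponent $1/2$, so (12) with $\rho=\sqrt\varepsilon$ gives
$$\big\|\nu_\omega*G_{\sqrt\varepsilon L}-\nu_0-\eta\,\sigma(\cdot/L)\big\|\le C\eta\,\varepsilon^{1/4}.\tag{14}$$
To this accuracy, the smoothed filling of the exact ground state is pinned at $\nu_0$ on strips of width $W=2\alpha L$. Across each strip the background changes by $2\eta\beta_0\sin\alpha$. Expanding (13) for narrow strips gives
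$$W^2=\frac{4\Delta}{\pi^2\lambda|\nabla n_+|}\big[1+O(\alpha^2)\big],$$
where $n_+=\nu_+/2\pi$ and the gradient is taken at the center of the strip. This is the law of Chklovskii, Shklovskii and Glazman [3], up to the convention for the dielectric constant.

So far the cusp has been an input. It can be proved for Haldane's $V_1$ interaction [16], for which $u_x=2n(\phi_{x,0})n(\phi_{x,1})$ with $n(f)=c^\dagger(f)c(f)$. Let $e^{(0)}$ be the function $e$ at $\lambda=0$.

**Theorem 3.** *For the $V_1$ interaction, $e^{(0)}$ vanishes on $[0,1/3]$ and has a right derivative $\Delta>0$ at $1/3$. Take $\nu_0=1/3$, $e_*=\mu_-=0$ and $\mu_+=\Delta$. Then Theorem 2 and (14) hold with $\varepsilon\to0$ whenever $\eta\to0$ and $0<\lambda/\eta^2\to0$.*

*Proof.* We use the energy descent theorem of [11]. Let $H_Q$ be the $V_1$ Hamiltonian on the Fock space of the sphere with flux $Q=3(N-1)$. For all large $Q$ there are operators $J_y$, each removing between 2 and $k_0$ electrons, such that
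$$\int J_y^\dagger J_y\,dy=H_Q,\qquad\int J_y^\dagger H_QJ_y\,dy\le H_Q^2-c_0H_Q .$$
The constants $c_0>0$ and $k_0$ do not depend on $Q$. There are no zero modes with more than $N$ electrons.

Apply this to the ground state of a sector with more than $N$ electrons. Some sector with at most $k_0$ fewer electrons then has a ground energy lower by at least $c_0$. Iteration gives the linear compression cost noted in [11],
$$H_Q\ge c\,(\mathcal N-N),\qquad c=c_0/k_0,\tag{15}$$
where $\mathcal N$ is the number operator.

We transfer (15) to the plane. By Schur's lemma, $H_Q$ is the integral of $n(\phi^Q_{x,0})n(\phi^Q_{x,1})$ over the sphere, with area weight $(2Q-1)/2\pi Q$. Here the $\phi^Q_{x,j}$ are the rotated polar orbitals. Identify the polar orbitals with the planar ones by angular momentum. Then $\phi^Q_{x,j}\to\phi_{x,j}$ as $Q\to\infty$, up to phases.

Let $\omega$ be a translation-invariant planar state of filling $s$, and let $\Pi$ project on the first $j_0$ orbitals. On the sphere, take the product of $\omega$ on these orbitals and the Laughlin state restricted to the others. The Laughlin state has occupation $N/(Q+1)$ in every orbital, so the mean of $\mathcal N-N$ tends to $j_0(s-1/3)$.

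For $|x|^2<2j_0$, the energy integrand differs from its value in $\omega$ by at most $C\sum_{j\le1}\|(1-\Pi)\phi_{x,j}\|+o(1)$. Elsewhere it differs from its Laughlin value, which is zero, by at most $C\sum_{j\le1}\|\Pi\phi^Q_{x,j}\|$. The latter norms are binomial tails, bounded by $C(j_0)e^{-c'|x|^2}$ uniformly in large $Q$, so dominated convergence applies. In the limit both errors are Poisson tails, with Gaussian decay in the distance from the circle $|x|^2=2j_0$. Thus (15) gives
$$j_0\,\omega(u_0)+O(\sqrt{j_0})\ge c\,j_0\,(s-1/3).$$
Letting $j_0\to\infty$, we obtain $e^{(0)}(s)\ge c(s-1/3)$.

A weak limit of the Laughlin states, averaged over translations, has filling $1/3$ and zero energy. The function $e^{(0)}$ is convex, nonnegative and zero at $s=0$. It therefore vanishes on $[0,1/3]$, and $\Delta\ge c$.

Finally, $e\ge e^{(0)}$ by positivity. Apply (6) with $s'=s$ and $m=\sqrt\lambda$ to a near-minimizer for $e^{(0)}$. Since $\lambda\int\hat Y\,dS\le\lambda/4m$, this gives $e\le e^{(0)}+C\sqrt\lambda$. Hence (11) holds with $\theta=o(1)+C\sqrt\lambda/\eta$. ∎

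The scope of these results is as follows. Theorem 1 holds at every filling and includes the pure Coulomb interaction. Theorem 2 resolves the strips only when the Coulomb term is weak compared with the short-range repulsion and the modulation is small. At fixed $\lambda$ it takes the cusp of $e$ as a hypothesis, and Theorem 3 removes that hypothesis only in the stated joint limit. We have not treated Landau level mixing or the sharp edge of a finite dot. Within these limits, the incompressible strips of the ensemble LDA are a property of the exact ground state.
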